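\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\mb}{\overline{m}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Second Term in the High-Noise Capacity\\ of Finite-State Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At signal amplitude $\theta\to0$, the capacity of an intersymbol-interference or input-constrained channel agrees to leading order with a single-letter upper bound. This paper determines the gap between the two for every such channel. The gap is either $O(\theta^{4})$ or of exact order $\theta^{\alpha}$, where $\alpha\in[3,4)$ is a rational number obtained from a finite-dimensional optimization on the state graph. Infinitely many exponents occur, even for the binary-symmetric channel, so the capacity has no Taylor expansion in general. The second term is found in closed form for the dicode channel, where $\alpha=3$, and for the (0,1) run-length constraint, where $\alpha=10/3$. On the dicode channel, no Markov input of fixed order attains this term.
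\end{abstract}

\section{Introduction}

\subsection{The Channel Model}

Intersymbol interference (ISI) and input constraints both lead to finite-state channels (FSCs) in which the transmitter selects a path through a trellis and the receiver sees each branch through independent noise.

Let $G$ be a finite directed graph, possibly with loops and parallel edges, with state set $\mathcal{Q}$ and edge set $\mathcal{E}$. The edge $e$ leads from $e^{-}$ to $e^{+}$. We assume that $G$ is \emph{primitive}: for some $r_{0}$, every state can be reached from every state in exactly $r_{0}$ steps. The input is a path $E_{1}^{n}$ in $G$. Given the path, the outputs are independent and $Y_{t}$ has law $W_{\theta}(\cdot|E_{t})$. The capacity, in nats, is \cite{Gallager}
\[
C(\theta)\triangleq\lim_{n\to\infty}\frac{1}{n}\max I(E_{1}^{n};Y_{1}^{n}).
\]

\begin{defn}\label{def:family}
A \emph{high-noise family} is one of the following.
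\begin{enumerate}
\item The output alphabet is finite, $W_{\theta}(y|e)$ is four times continuously differentiable near $\theta=0$, and $W_{0}(y|e)=w(y)>0$ does not depend on $e$. The \emph{label} of $e$ is the vector $m_{e}\triangleq\partial_{\theta}W_{\theta}(\cdot|e)|_{\theta=0}/w$ in the Euclidean space $L^{2}(w)$.
\item The law $W_{\theta}(\cdot|e)$ is Gaussian on $\mathbb{R}^{d}$ with mean $\theta m_{e}$ and identity covariance. The label of $e$ is $m_{e}$.
\end{enumerate}
\end{defn}

A \emph{flow} is a probability distribution $p$ on $\mathcal{E}$ under which $e^{-}$ and $e^{+}$ have the same law $\pi$. Flows are the edge marginals of stationary inputs, and they form a polytope $\mathcal{F}$. Let $I_{\theta}(p)$ be the mutual information of one channel use with $E_{1}\sim p$. The capacity is at most the \emph{single-letter bound}
\[
\Cb(\theta)\triangleq\max_{p\in\mathcal{F}}I_{\theta}(p).
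\]

\subsection{The High-Noise Regime}

Soriaga, Pfister and Siegel \cite{SPS} found the leading term of $C(\theta)$ for binary-input linear ISI channels. Pfister \cite{Pfister} computed two derivatives of the entropy rate of a hidden Markov process at a high-noise point and used them to treat nonlinear ISI and the run-length limited (RLL) binary-symmetric channel (BSC). In the present notation, the outcome is
\[
C(\theta)=\Cb(\theta)+o(\theta^{2})=\tfrac{1}{2}V\theta^{2}+o(\theta^{2}),\qquad V\triangleq\max_{p\in\mathcal{F}}\Var_{p}(m).
\]
For Gaussian noise, this term gives the minimum energy per bit. The next term decides how quickly the energy grows with the rate \cite{Verdu}. To our knowledge, its order has not been determined for these channels.

Several neighboring problems are better understood. Weak-signal expansions are available for a fixed input process \cite{PP} and for a fixed block length \cite{PV}. Under positivity assumptions, the output entropy rate of a fixed Markov input is analytic \cite{HM06}. Low-power series in rational powers are known for some memoryless channels, where the optimization is finite-dimensional from the outset \cite{OneBit}. At low noise, the first correction to the capacity of a constrained BSC is known \cite{HM09,JS}. The difficulty at high noise is that good inputs may become nearly periodic, with correlation times that diverge at several different speeds.

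\subsection{Main Results}

The main result is Theorem \ref{thm:main}. It expresses $\Cb-C+\theta^{4}$, up to constant factors, as the minimum of an explicit function on $\mathcal{F}$. As a consequence, every high-noise family on every primitive graph has a rational exponent $\alpha\in[3,4]$ such that
\[
C(\theta)=\Cb(\theta)-\Theta(\theta^{\alpha})\quad\text{if }\alpha<4,\qquad C(\theta)=\Cb(\theta)-O(\theta^{4})\quad\text{if }\alpha=4.
\]
The exponent can be computed when the channel data are algebraic, and the result extends to Markov fading that is independent of the input. For Gaussian noise and for the BSC, Theorem \ref{thm:criteria} gives graph-theoretic tests for $\alpha=3$ and $\alpha=4$ and shows that no exponent lies in $(3,10/3)$.

Section \ref{sec:app} shows that constrained BSCs have exponents
\[
4-\frac{6}{2\cdot4^{J}+1}=\frac{10}{3},\ \frac{42}{11},\ \frac{170}{43},\ \ldots\qquad(J=1,2,3,\ldots).
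\]
It also evaluates the constant for both kinds of example studied in \cite{Pfister}. For the unit-energy dicode channel at signal-to-noise ratio $\theta^{2}$, and for the (0,1) RLL BSC with crossover probability $\frac{1}{2}-\theta$, the capacities are respectively
\[
\theta^{2}-\tfrac{2}{\sqrt{3}}\,\theta^{3}+o(\theta^{3})\qquad\text{and}\qquad2\theta^{2}-2\cdot3^{1/3}\,\theta^{10/3}+o(\theta^{10/3}).
\]
Section \ref{sec:markov} shows that, on the dicode channel, the cubic loss of Markov inputs of any fixed order is at least $\sqrt{3/2}$ times the optimal one.

The proof has two steps. First, the information lost to memory is shown to be asymptotically $\theta^{4}/4$ times the sum of the squared autocovariances of the labels, uniformly over all stationary inputs. Second, the least value of this sum for a given flow is determined, up to constants, by certain cuts of the graph.

\section{Mathematical Background}

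\subsection{Notation}

Throughout, $\theta>0$ is small. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on the graph and the channel family. In particular, they do not depend on $\theta$, the block length or the input. Vectors carry the Euclidean norm $|\cdot|$ and matrices the Frobenius norm $\|\cdot\|$. For a distribution $p$ on $\mathcal{E}$, we write
\[
\mb=\sum_{e}p_{e}m_{e},\qquad\Var_{p}(m)=\sum_{e}p_{e}|m_{e}-\mb|^{2},\qquad W_{p}=\sum_{e}p_{e}W_{\theta}(\cdot|e).
\]
For a stationary process $\{E_{t}\}$ with marginal $p$, not necessarily ergodic, let
\[
R_{k}\triangleq\E\bigl[(m_{E_{0}}-\mb)(m_{E_{k}}-\mb)^{T}\bigr],\qquad B_{n}\triangleq\sum_{|k|<n}\Bigl(1-\frac{|k|}{n}\Bigr)\|R_{k}\|^{2}.
\]
We fix a flow $p^{\circ}$ that is positive on every edge.

\subsection{One Channel Use}

\begin{lem}\label{lem:single}
Let $\phi_{e}=\mathrm{d}W_{\theta}(\cdot|e)/\mathrm{d}W_{p}-1$. Uniformly over all distributions $p$ on $\mathcal{E}$,
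\begin{gather}
\|\phi_{e}\|_{L^{4}(W_{p})}=O(\theta),\qquad\langle\phi_{e},\phi_{f}\rangle_{L^{2}(W_{p})}=\theta^{2}\langle m_{e}-\mb,m_{f}-\mb\rangle+O(\theta^{3}),\label{eq:phi}\\
I_{\theta}(p)=\tfrac{1}{2}\theta^{2}\Var_{p}(m)+\theta^{3}I^{(3)}(p)+O(\theta^{4}),\label{eq:I}
\end{gather}
where $I^{(3)}$ is a polynomial. For Gaussian noise and for the BSC$(\frac{1}{2}-\theta)$, one has $I^{(3)}=0$.
\end{lem}
\begin{proof}
For finite outputs, all probabilities are bounded away from zero, and the statements are Taylor expansions. For Gaussian noise, take densities with respect to the standard normal law. These densities, their reciprocals and their first four $\theta$-derivatives are bounded by $e^{O(1+|y|)}$, so one may expand under the integral sign. The first-order term of $\phi_{e}$ is $\theta\langle m_{e}-\mb,y\rangle$. In the two cases named last, $I_{\theta}(p)$ is even in $\theta$.
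\end{proof}

\subsection{Periodic Cuts}\label{sub:cuts}

Let $N=|\mathcal{Q}|$ and $L=N!$.

\begin{defn}
A \emph{periodic cut} is a family $U=(U_{j})_{j\in\mathbb{Z}/L\mathbb{Z}}$ of subsets of $\mathcal{Q}$. An edge $e$ \emph{leaves $U$ at time $j$} if $e^{-}\in U_{j}$ and $e^{+}\notin U_{j+1}$. For a flow $p$, the \emph{mass}, \emph{exit rate} and \emph{bias} of $U$ are
\[
a_{U}\triangleq\sum_{j}\pi(U_{j}),\qquad q_{U}\triangleq\sum_{j}\ \sum_{e\text{ leaves }U\text{ at }j}p_{e},\qquad x_{U}\triangleq\sum_{e:\,e^{-}\in U_{0}}p_{e}(m_{e}-\mb).
\]
\end{defn}

Clearly $q_{U}\le a_{U}\le L$ and $|x_{U}|\lesssim a_{U}$. The empty cut and the full cut have zero bias and are omitted from all sums over $U$. By primitivity, every other cut is left by some edge, so that $q_{U}(p^{\circ})>0$.

The support $H$ of a flow is a disjoint union of strongly connected graphs. The states of a component with period $k$ split into $k$ \emph{cyclic classes}, and $k$ divides $L$. A cyclic class $A$ defines a cut $U^{A}$, in which $U_{j}^{A}$ is the class reached from $A$ in $j$ steps. No edge of $H$ leaves $U^{A}$. Conversely, if no edge of $H$ leaves $U$, then the states of $H$ in $U_{0}$ form a union of cyclic classes. This holds because two states of one class are joined in $H$ by a path whose length is a multiple of $L$.

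\subsection{Eigenvalues of Stochastic Matrices}

Let $\mathcal{Z}$ be the set of $L$-th roots of unity. The following fact is derived in Appendix \ref{app:eig} from an inequality of Dmitriev and Dynkin.

\begin{lem}\label{lem:eig}
Every eigenvalue $\mu$ of an $N\times N$ stochastic matrix satisfies $\dist(\mu,\mathcal{Z})\lesssim1-|\mu|$.
\end{lem}

\section{Finding the Exponent}

\subsection{From Capacity to Covariances}

Squared covariances govern second-order expansions at fixed block length \cite{PV}. We need a version that stays valid when the block length is a small multiple of $\theta^{-2}$. Its proof uses the standard formula for the $\chi^{2}$-divergence of a mixture in terms of two independent copies \cite{IS}.

\begin{lem}\label{lem:block}
Let $\{E_{t}\}$ be any stationary $\mathcal{E}$-valued process with marginal $p$, and let $D_{n}=D(P_{Y_{1}^{n}}\|W_{p}^{\otimes n})$. If $\delta$ is small enough and $n\theta^{2}\le\delta$, then
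\[
\frac{D_{n}}{n}=\bigl(1+O(\sqrt{\delta})\bigr)\frac{\theta^{4}}{4}B_{n}+O\bigl(\theta^{4}/\sqrt{\delta}\bigr).
\]
\end{lem}
\begin{proof}
Put $\epsilon=\sqrt{\delta}$ and let $\E_{0}$ denote expectation under $W_{p}^{\otimes n}$. The likelihood ratio $\Lambda_{t}=\mathrm{d}P_{Y_{1}^{t}}/\mathrm{d}W_{p}^{\otimes t}$ satisfies
\[
\Lambda_{t}=\Lambda_{t-1}\bigl(1+\psi_{t}(Y_{t})\bigr),\qquad\psi_{t}=\sum_{e}\Pr(E_{t}=e\,|\,Y_{1}^{t-1})\,\phi_{e}.
\]
Let $v_{t}=\int\psi_{t}^{2}\,\mathrm{d}W_{p}$. By (\ref{eq:phi}) and the Cauchy--Schwarz inequality, $v_{t}=O(\theta^{2})$ and
\[
\int|\psi_{t}|^{3}\,\mathrm{d}W_{p}\lesssim\theta^{2}\sqrt{v_{t}}\le\epsilon v_{t}+\theta^{4}/\epsilon.
\]
For $u\ge-1$, one has $|(1+u)\ln(1+u)-u-u^{2}/2|\le|u|^{3}/2$. The chain rule for divergence therefore gives
\begin{equation}\label{eq:D}
D_{n}=\bigl(\tfrac{1}{2}+O(\epsilon)\bigr)\sum_{t}\E_{0}[\Lambda_{t-1}v_{t}]+O(n\theta^{4}/\epsilon).
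\end{equation}

Let $\chi^{2}=\E_{0}(\Lambda_{n}-1)^{2}$. Since $\Lambda_{t}$ is a martingale, $\chi^{2}=\sum_{t}\E_{0}[\Lambda_{t-1}^{2}v_{t}]$ and $\E_{0}(\Lambda_{t}-1)^{2}\le\chi^{2}$. The inequality $|\Lambda^{2}-\Lambda|\le\epsilon\Lambda^{2}+(\Lambda-1)^{2}/\epsilon$ now yields
\begin{equation}\label{eq:chi}
\Bigl|\sum_{t}\E_{0}[\Lambda_{t-1}v_{t}]-\chi^{2}\Bigr|\le\epsilon\chi^{2}+O(n\theta^{2}/\epsilon)\chi^{2}=O(\epsilon)\chi^{2}.
\end{equation}

To evaluate $\chi^{2}$, take an independent copy $\{E_{t}'\}$ of the input and put $K_{t}=\langle\phi_{E_{t}},\phi_{E_{t}'}\rangle$ and $S=\sum_{t}K_{t}$. Then $1+\chi^{2}=\E\prod_{t}(1+K_{t})$ and $\E S=0$. Since $K_{t}=O(\theta^{2})$ and $S=O(\delta)$,
\[
\prod_{t}(1+K_{t})=e^{S}\bigl(1+O(n\theta^{4})\bigr)=1+S+\bigl(\tfrac{1}{2}+O(\delta)\bigr)S^{2}+O(n\theta^{4}).
\]
By (\ref{eq:phi}), $S=\theta^{2}S_{0}+O(n\theta^{3})$, where $S_{0}=\sum_{t}\langle m_{E_{t}}-\mb,m_{E_{t}'}-\mb\rangle$. Moreover, $\E S_{0}^{2}=\sum_{t,u}\|R_{u-t}\|^{2}=nB_{n}$. Hence $\E S^{2}=(1+O(\epsilon))n\theta^{4}B_{n}+O(n^{2}\theta^{6}/\epsilon)$, and
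\[
\chi^{2}=\bigl(\tfrac{1}{2}+O(\epsilon)\bigr)n\theta^{4}B_{n}+O(n\theta^{4}).
\]
Combining this with (\ref{eq:D}) and (\ref{eq:chi}) proves the lemma.
\end{proof}

\begin{prop}\label{prop:var}
Let $\delta$ be small, let $\theta^{2}\le\delta$, and put $n=\lfloor\delta/\theta^{2}\rfloor$. Define the \emph{cost} of a stationary input with flow $p$ to be
\begin{equation}\label{eq:cost}
\Cb(\theta)-I_{\theta}(p)+\tfrac{1}{4}\theta^{4}B_{n},
\end{equation}
and let $M_{\delta}(\theta)$ be the infimum of the cost over all stationary inputs. Then
\[
\Cb(\theta)-C(\theta)=\bigl(1+O(\sqrt{\delta})\bigr)M_{\delta}(\theta)+O(\theta^{4}/\delta).
\]
\end{prop}
\begin{proof}
Let $C_{n}$ be the supremum of $\frac{1}{n}I(E_{1}^{n};Y_{1}^{n})=I_{\theta}(p)-D_{n}/n$ over stationary inputs. By Lemma \ref{lem:block}, it suffices to show that $C=C_{n}+O(\theta^{2}/n)$.

Send independent blocks of length $n$, joined by paths of length $r_{0}$. Mutual information is superadditive over independent inputs, so $C\ge nC_{n}/(n+r_{0})=C_{n}-O(\theta^{2}/n)$.

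Conversely, take any random path of length $n'$. Close it with $r_{0}$ further edges and repeat it periodically. A uniformly random shift of this sequence is stationary. Cut $\{1,\ldots,n'\}$ into blocks of length $n$ and at most $2n$ leftover symbols, and average over the $n$ possible offsets. Mutual information is subadditive over the blocks, because the noise is memoryless, and it is concave in the input law. Thus
\[
I(E_{1}^{n'};Y_{1}^{n'})\le\frac{1}{n}\sum_{t=1}^{n'+r_{0}}I(E_{t}^{t+n-1};Y_{t}^{t+n-1})+O(n)\le(n'+r_{0})C_{n}+O(n).
\]
Letting $n'\to\infty$ gives $C\le C_{n}$.
\end{proof}

\subsection{From Covariances to Cuts}

A path remains in a cut for about $a_{U}/q_{U}$ steps on average. If the cut is biased, then the labels must be correlated over that time. The next two lemmas show that this is the only reason why $B_{n}$ can be forced to be large.

\begin{lem}\label{lem:lower}
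For every stationary input, every periodic cut $U$ and every $n\ge2L$,
\[
|x_{U}|^{4}\lesssim a_{U}\,(q_{U}+1/n)\,B_{n}.
\]
\end{lem}
\begin{proof}
Assume that $a_{U}>0$. Let $Z_{t}=m_{E_{tL}}-\mb$ and let $\xi_{t}$ be the indicator of $\{E_{tL}^{-}\in U_{0}\}$. Then $\E[\xi_{0}Z_{0}]=x_{U}$ and $\E\xi_{0}\le a_{U}$. If $\xi_{0}=1$ and $\xi_{1}=0$, then $E_{j}$ leaves $U$ at time $j$ for some $0\le j<L$. By stationarity, it follows that $\Pr(\xi_{0}\ne\xi_{T})\le2Tq_{U}$.

Let $A_{T}$ denote the average over $0\le t<T$. Let $\Delta_{T}$ denote half the difference between this average and the average over $T\le t<2T$. Stationarity gives
\[
\E[A_{T}\xi\,A_{T}Z]=\E[A_{2T}\xi\,A_{2T}Z]+\E[\Delta_{T}\xi\,\Delta_{T}Z].
\]
We have $\E(A_{T}\xi)^{2}\le a_{U}$ and $\E(\Delta_{T}\xi)^{2}\le Tq_{U}$. For $T\le n/(2L)$, we also have
\[
\E|\Delta_{T}Z|^{2}\le\E|A_{T}Z|^{2}\le\frac{1}{T}\sum_{|k|<T}|\operatorname{tr}R_{kL}|\lesssim(B_{n}/T)^{1/2}.
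\]
Let $T$ be the largest power of two not exceeding $\min\{a_{U}/q_{U},\,n/(2L)\}$. Summing the identity over the smaller powers of two and applying Cauchy--Schwarz gives
\[
|x_{U}|\lesssim B_{n}^{1/4}\bigl(a_{U}^{1/2}T^{-1/4}+q_{U}^{1/2}T^{1/4}\bigr)\lesssim B_{n}^{1/4}a_{U}^{1/2}T^{-1/4}.
\]
The lemma follows because $1/T\lesssim q_{U}/a_{U}+1/n$ and $a_{U}\le L$.
\end{proof}

\begin{lem}\label{lem:upper}
Let $p$ be a positive flow. The stationary Markov input that follows edge $e$ with probability $p_{e}/\pi(e^{-})$ satisfies
\[
\sum_{k\in\mathbb{Z}}\|R_{k}\|^{2}\lesssim1+\sum_{U}\frac{|x_{U}|^{4}}{a_{U}q_{U}}.
\]
\end{lem}
\begin{proof}
The matrix spectral density of the labels is positive semidefinite, so its norm is at most its trace. By Parseval's identity, it suffices to bound the $L^{2}$ norm of the spectral density of each coordinate $f(E_{t})$ of $m_{E_{t}}-\mb$.

Put $g(v)=\E[f(E_{0})\,|\,E_{0}^{-}=v]$. The variables $f(E_{t})-g(E_{t}^{-})$ are bounded martingale differences, so their spectral density is a bounded constant. It remains to treat the spectral density of $g(E_{t}^{-})$, namely
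\[
S(z)=\sum_{k\in\mathbb{Z}}\langle g,P^{|k|}g\rangle_{\pi}\,z^{k},\qquad|z|=1,
\]
where $P$ is the state transition matrix. We will show that, if $\rho=\dist(z_{0},\mathcal{Z})>0$, then
\begin{equation}\label{eq:pointwise}
S(z_{0})\lesssim\sum_{U}\frac{|x_{U}|^{2}}{\rho a_{U}+q_{U}}.
\end{equation}
This proves the lemma, because $\int_{0}^{\infty}(\rho a+q)^{-2}\,\mathrm{d}\rho=1/(aq)$.

\emph{Step 1: $S$ has no narrow peak at $z_{0}$.} Every eigenvalue $\mu$ of $P$ satisfies
\[
|1-z_{0}\mu|=|\overline{z_{0}}-\mu|\ge\max\bigl\{1-|\mu|,\ \rho-\dist(\mu,\mathcal{Z})\bigr\}\gtrsim\rho
\]
by Lemma \ref{lem:eig}. Hence $|\det(I-zP)|$ varies by a bounded factor on an arc $\mathcal{A}$, centered at $z_{0}$, whose length is a small constant times $\rho$. By Cramer's rule, $S(z)|\det(I-zP)|^{2}$ is a nonnegative trigonometric polynomial of degree at most $N$. The value of such a polynomial at the center of a short arc is at most a constant times its average over the arc. To see this, substitute the tangent of the half-angle, rescale the interval, and use the equivalence of norms on polynomials of degree at most $2N$. So $S(z_{0})$ is at most a constant times the average of $S$ over $\mathcal{A}$.

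Let $\zeta\in\mathcal{Z}$ be nearest to $z_{0}$ and put $r=1-\rho/4\ge\frac{1}{2}$. The Poisson kernel of the point $r\zeta$ is $\gtrsim1/\rho$ on $\mathcal{A}$. Therefore,
\begin{equation}\label{eq:poisson}
S(z_{0})\lesssim\sum_{k}r^{|k|}\zeta^{k}\langle g,P^{|k|}g\rangle_{\pi}\le2\sigma,
\end{equation}
where $\sigma=\re\langle g,u\rangle_{\pi}$ and $u=(I-r\zeta P)^{-1}g$.

\emph{Step 2: $\sigma$ is controlled by cuts.} We use the familiar bound of a resolvent by its symmetric part (e.g., see \cite{KLO}). For functions $\Phi$ on $\mathcal{Q}\times\mathbb{Z}/L\mathbb{Z}$, define
\[
\mathcal{D}(\Phi)=(1-r)\sum_{v,j}\pi(v)|\Phi(v,j)|^{2}+\frac{r}{2}\sum_{e,j}p_{e}\bigl|\Phi(e^{-},j)-\Phi(e^{+},j+1)\bigr|^{2}
\]
and $\ell(\Phi)=\sum_{v}\pi(v)g(v)\Phi(v,0)$. For the indicator of a cut, $|\ell(\mathbf{1}_{U})|\le|x_{U}|$. Also, $\mathcal{D}(\mathbf{1}_{U})=(1-r)a_{U}+rq_{U}$, since equal amounts of flow enter and leave $U$.

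Now take $\Phi(v,j)=\zeta^{j}u(v)$. Then
\[
\ell(\re\Phi)=\sigma,\qquad\mathcal{D}(\re\Phi)\le\mathcal{D}(\Phi)=L\re\langle(I-r\zeta P)u,u\rangle_{\pi}=L\sigma.
\]
Using the level sets of its positive and negative parts, write $\re\Phi=\sum_{i}c_{i}\mathbf{1}_{U^{i}}$ with distinct cuts $U^{i}$. Two of these cuts are nested if their coefficients have the same sign, and disjoint otherwise. In both cases their cross term in $\mathcal{D}$ is nonnegative, so $\sum_{i}c_{i}^{2}\mathcal{D}(\mathbf{1}_{U^{i}})\le L\sigma$. By Cauchy--Schwarz,
\[
\sigma^{2}=\Bigl(\sum_{i}c_{i}\ell(\mathbf{1}_{U^{i}})\Bigr)^{2}\le L\sigma\sum_{U}\frac{|x_{U}|^{2}}{(1-r)a_{U}+rq_{U}}.
\]
Together with (\ref{eq:poisson}), this gives (\ref{eq:pointwise}).
\end{proof}

\subsection{The Order of the Gap}

\begin{thm}\label{thm:main}
For a high-noise family on a primitive graph, define
\begin{align*}
\Gamma_{\theta}(p)&\triangleq\sum_{U}\frac{|x_{U}|^{4}}{(a_{U}+\theta^{2})(q_{U}+\theta^{2})},\\
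\Psi(\theta)&\triangleq\min_{p\in\mathcal{F}}\Bigl\{\Cb(\theta)-I_{\theta}(p)+\theta^{4}\bigl(1+\Gamma_{\theta}(p)\bigr)\Bigr\}.
\end{align*}
There is a rational number $\alpha\in[3,4]$ such that, as $\theta\to0$,
\[
\Cb(\theta)-C(\theta)+\theta^{4}\asymp\Psi(\theta)\asymp\theta^{\alpha}.
\]
A rate of $\Cb(\theta)-O(\theta^{\alpha})$ is achieved by independent blocks of a first-order Markov chain on $G$. If the inner products $\langle m_{e},m_{f}\rangle$ and the coefficients of $I^{(3)}$ are given as real algebraic numbers, then $\alpha$ can be computed.
\end{thm}
\begin{proof}
Fix $\delta$ so small that the factor $1+O(\sqrt{\delta})$ in Proposition \ref{prop:var} lies in $[\frac{1}{2},2]$. Since $\Cb-C$ and $M_{\delta}$ are nonnegative, we get $\Cb-C+\theta^{4}\asymp M_{\delta}+\theta^{4}$. Now $1/n\asymp\theta^{2}$, so Lemma \ref{lem:lower} gives $\Gamma_{\theta}(p)\lesssim B_{n}$ for every stationary input. Hence $\Psi\lesssim M_{\delta}+\theta^{4}$.

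For the reverse bound, let $p$ attain $\Psi$ and put $p'=(1-\theta^{2})p+\theta^{2}p^{\circ}$. By concavity, $I_{\theta}(p')\ge I_{\theta}(p)-O(\theta^{4})$. For every cut in the sum,
\[
a_{U}(p')\gtrsim a_{U}(p)+\theta^{2},\qquad q_{U}(p')\gtrsim q_{U}(p)+\theta^{2},\qquad x_{U}(p')=x_{U}(p)+O(\theta^{2}).
\]
By Lemma \ref{lem:upper}, the Markov input with flow $p'$ has $B_{n}\lesssim1+\Gamma_{\theta}(p)$. So its cost is $O(\Psi)$. This proves the first equivalence, and the block construction in Proposition \ref{prop:var} shows that blocks of this chain achieve $\Cb-O(\Psi)$.

Define $\widetilde{\Psi}$ in the same way as $\Psi$, but replace $I_{\theta}$ everywhere, including in $\Cb$, by the polynomial part of (\ref{eq:I}). Both functions are at least $\theta^{4}$ and they differ by $O(\theta^{4})$, so $\Psi\asymp\widetilde{\Psi}$. Since $\Gamma_{\theta}(p)$ is rational in $(p,\theta)$, the Tarski--Seidenberg theorem shows that $\widetilde{\Psi}$ is semialgebraic. A positive semialgebraic function of $\theta$ is asymptotic at $0$ to a constant times a rational power $\theta^{\alpha}$ \cite{BCR}. For algebraic data, the statement $\widetilde{\Psi}\asymp\theta^{\alpha}$ can be decided for each rational $\alpha$ by quantifier elimination, so $\alpha$ is computable.

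Clearly $\alpha\le4$. To see that $\alpha\ge3$, mix a maximizer of $I_{\theta}$ with a fraction $\theta$ of $p^{\circ}$. This lowers $I_{\theta}$ by $O(\theta^{3})$ and makes every $q_{U}\gtrsim\theta$. Since $|x_{U}|\lesssim a_{U}$, we then have $\Gamma_{\theta}\lesssim1/\theta$.
\end{proof}

\begin{rem}
For Gaussian noise with $V>0$, one has $\Cb\le\frac{d}{2}\ln(1+V\theta^{2}/d)$. Thus $\frac{1}{2}V\theta^{2}-C(\theta)\asymp\theta^{\alpha}$ even when $\alpha=4$. At a small rate $R$, the required energy per bit exceeds its minimum by $\Theta(R^{\alpha/2-1})$.
\end{rem}

The channel may also have a hidden state that evolves on its own. The proof of this extension is in Appendix \ref{app:fading}.

\begin{prop}\label{prop:fading}
Let $\{S_{t}\}$ be a stationary, irreducible, aperiodic Markov chain on a finite set $\mathcal{S}$, independent of the input and unknown at both ends. Let $Y_{t}$ have law $W_{\theta}(\cdot|E_{t},S_{t})$, where $W_{\theta}$ satisfies Definition \ref{def:family} on $\mathcal{E}\times\mathcal{S}$. Define $m_{e}$, $I_{\theta}$ and $\Cb$ by averaging the labels and the channel over $S_{0}$. Then Proposition \ref{prop:var} holds, and Theorem \ref{thm:main} holds with $|\Cb-C|$ in place of $\Cb-C$.
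\end{prop}

\subsection{Reading the Extreme Cases from the Graph}

Suppose that $I^{(3)}=0$. Let $c$ be the mean label of a flow that maximizes the variance. For every flow $p$,
\begin{equation}\label{eq:lambda}
V-\Var_{p}(m)=\lambda(p)+|\mb-c|^{2},\qquad\lambda(p)\triangleq V-\sum_{e}p_{e}|m_{e}-c|^{2}.
\end{equation}
The affine function $\lambda$ vanishes at the maximizer, and first-order optimality shows that $\lambda\ge0$ on $\mathcal{F}$.

The \emph{critical graph} $G^{*}$ is the union of the supports of the flows with $\lambda=0$. By averaging, it is the support of one such flow $p^{\dagger}$. Every flow supported in $G^{*}$ has $\lambda=0$, because a small multiple of it can be subtracted from $p^{\dagger}$. Decomposing a general flow into simple cycles shows that $\sum_{e\notin G^{*}}p_{e}\lesssim\lambda(p)$.

If $H$ is the support of a flow, we call a flow $p$ \emph{line-free on $H$} when it is supported in $H$ and
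\[
\sum_{e:\,e^{-}\in A}p_{e}(m_{e}-c)=0\quad\text{for every cyclic class }A\text{ of }H.
\]
This says that the periodicity of $H$ creates no spectral line; compare the conditions for spectral nulls in \cite{MS}. By Section \ref{sub:cuts}, such a flow has $\mb=c$, and it has $x_{U}=0$ whenever no edge of $H$ leaves $U$.

\begin{thm}\label{thm:criteria}
Suppose that $I^{(3)}=0$.
\begin{enumerate}
\item $\alpha=4$ if and only if some flow supported in $G^{*}$ is line-free on its own support.
\item If some flow is line-free on $G^{*}$, then $\alpha\ge10/3$. Otherwise, $\alpha=3$.
\end{enumerate}
In particular, $\alpha=3$ if $V>0$ and $G^{*}$ is a union of disjoint simple cycles.
\end{thm}
\begin{proof}
By (\ref{eq:I}) and (\ref{eq:lambda}),
\[
\theta^{\alpha-2}\asymp\min_{p\in\mathcal{F}}\bigl\{\lambda(p)+|\mb-c|^{2}+\theta^{2}(1+\Gamma_{\theta}(p))\bigr\}.
\]
Let $p_{\theta}$ be a minimizer, and pass to a sequence $\theta\to0$ along which $p_{\theta}\to p_{0}$.

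If $p$ is as in the first statement, then each cut has $q_{U}>0$ or $x_{U}=0$. So $\Gamma_{\theta}(p)$ is bounded and $\alpha=4$. Conversely, if $\alpha=4$, then $\Gamma_{\theta}(p_{\theta})$ is bounded, and $p_{0}$ has $\lambda=0$ and mean $c$. For a cyclic class $A$ of the support of $p_{0}$, we have $q_{U^{A}}(p_{\theta})\to0$ and hence $x_{U^{A}}(p_{\theta})\to0$. So $p_{0}$ is line-free on its support.

Next, let $p$ be line-free on $G^{*}$ and consider the flow $(1-t-t^{2})p+tp^{\dagger}+t^{2}p^{\circ}$. It has $\lambda+|\mb-c|^{2}=O(t^{2})$. A cut left by an edge of $G^{*}$ has $q_{U}\gtrsim t$ and contributes $O(1/t)$ to $\Gamma_{\theta}$. Any other cut has $x_{U}=O(t)$ and $q_{U}\gtrsim t^{2}$, and contributes $O(|x_{U}|^{3}/q_{U})=O(t)$. Taking $t=\theta^{2/3}$ gives $\alpha\ge10/3$.

Conversely, if $\alpha>3$, then $\lambda(p_{\theta})=o(\theta)$, $\Gamma_{\theta}(p_{\theta})=o(1/\theta)$, and $p_{0}$ has mean $c$. For a cyclic class $A$ of $G^{*}$, we get $q_{U^{A}}(p_{\theta})=o(\theta)$ and hence $x_{U^{A}}(p_{\theta})\to0$. So $p_{0}$ is line-free on $G^{*}$.

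Finally, if $G^{*}$ consists of disjoint cycles, then each cyclic class is a single state with a single outgoing edge. A line-free flow would have $m_{e}=c$ on its support, which forces $V=0$.
\end{proof}

\section{Application: Explicit Capacity Expansions}\label{sec:app}

In the first two examples, we find the asymptotics of $M_{\delta}(\theta)$ for fixed $\delta$ and then let $\delta\to0$ in Proposition \ref{prop:var}. The converses use the classical fact that a $\pm1$ process with switching rate $u$ has correlation at least $1-2u|k|$ at lag $k$. This triangular bound is met by the \emph{held-sign process} of length $T$. That process consists of independent uniform signs, each repeated $T$ times, with a uniformly random time shift. It has switching rate $u=1/(2T)$ and correlation $(1-|k|/T)_{+}$, whose squares sum to $(1+o(1))/(3u)$ as $T\to\infty$.

\subsection{FSC Example: Binary Inputs with ISI and Gaussian Noise}

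\begin{thm}\label{thm:isi}
Let $Y_{t}=\theta\sum_{i=0}^{\nu}h_{i}X_{t-i}+Z_{t}$, where $X_{t}=\pm1$, the noise is standard Gaussian, $\nu\ge1$, and all $h_{i}>0$. Put $b=\sum_{i}h_{i}$ and $\gamma=4\sum_{i<j}(j-i)h_{i}h_{j}$. Then
\[
C(\theta)=\tfrac{1}{2}b^{2}\theta^{2}-b^{2}\sqrt{\gamma/6}\;\theta^{3}+o(\theta^{3}).
\]
\end{thm}

Changing the sign of every other input and output gives the same formula for the taps $(-1)^{i}h_{i}$. The unit-energy dicode channel is the case $b^{2}=\gamma=2$.

\begin{proof}
For a stationary input, let $d_{k}=\Pr(X_{0}\ne X_{k})$ and $u=\min_{1\le j\le\nu}d_{j}/j$. We have $V=b^{2}$ and
\begin{equation}\label{eq:isivar}
V-\Var_{p}(m)=4\sum_{i<j}h_{i}h_{j}d_{j-i}+\mb^{2}\ge\gamma u.
\end{equation}
The held-sign process with $T>\nu$ has equality here. Its label covariance is $b^{2}(1-|k|/T)_{+}+O(1/T)$, and it vanishes for $|k|>T+\nu$. Choose $T$ so that $u\sim u_{0}\theta$. The cost (\ref{eq:cost}) is then
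\begin{equation}\label{eq:isicost}
\Bigl(\frac{\gamma u_{0}}{2}+\frac{b^{4}}{12u_{0}}+o(1)\Bigr)\theta^{3},
\end{equation}
and the minimum of the coefficient over $u_{0}$ is $b^{2}\sqrt{\gamma/6}$.

Now take any inputs of cost $O(\theta^{3})$. By (\ref{eq:isivar}), the quantities $d_{1}$, $u$ and $\mb^{2}$ are $O(\theta)$. Since $d_{k}$ is subadditive,
\begin{equation}\label{eq:dk}
d_{k}\le ku+\nu d_{1}=ku+O(\theta)\qquad(k\ge0).
\end{equation}
Hence $R_{k}\ge b^{2}(1-2u|k|)-O(\theta)$. Along a subsequence on which $u/\theta\to u_{0}\ge0$, Fatou's lemma gives
\[
\liminf\theta B_{n}\ge b^{4}\int_{-\infty}^{\infty}(1-2u_{0}|t|)_{+}^{2}\,\mathrm{d}t=\frac{b^{4}}{3u_{0}}.
\]
So $u_{0}>0$, and (\ref{eq:isicost}) is also a lower bound on the cost.
\end{proof}

\begin{rem}
The EPR4 channel, with taps $(1,1,-1,-1)$, has $\alpha=4$. Its mean label is always zero. Its power is $4+2(r_{1}-2r_{2}-r_{3})$, where $r_{k}=\E X_{0}X_{k}$. This is at most $8$, because $x_{1}x_{2}-x_{0}x_{2}-x_{1}x_{3}-x_{0}x_{3}\le2$ for all signs. The cycles ${+}{+}{-}{-}$ and ${+}{+}{+}{-}{-}$ both have power $8$ and they share a state. Their union has a single cyclic class, so the first part of Theorem \ref{thm:criteria} applies.
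\end{rem}

\subsection{FSC Example: The (0,1) RLL Constraint}

It is observed in \cite{Pfister} that the best input for this channel should alternate, with a vanishing frequency of repeated zeros. The proof below shows that this frequency should be $(\theta^{2}/3)^{1/3}$.

\begin{thm}\label{thm:rll}
The BSC$(\frac{1}{2}-\theta)$ whose input may not contain $11$ has capacity
\[
C(\theta)=2\theta^{2}-2\cdot3^{1/3}\,\theta^{10/3}+o(\theta^{10/3}).
\]
\end{thm}
\begin{proof}
Write $X_{t}=1$ for the symbol $0$ and $X_{t}=-1$ for the symbol $1$. The labels can be identified with the scalars $2X_{t}$. If $u$ is the frequency of $00$, then $\E X_{0}=u$ and
\[
\Cb=2\theta^{2}+O(\theta^{4}),\qquad\Cb-I_{\theta}(p)=2\theta^{2}u^{2}+O(\theta^{4}).
\]
The sequence $(-1)^{t}X_{t}$ changes sign exactly at the pairs $00$, so $|R_{k}|\ge4(1-2u|k|-u^{2})$. For inputs of cost $O(\theta^{10/3})$, pass to a subsequence on which $u\theta^{-2/3}\to u_{0}$. As before, Fatou's lemma bounds the cost below by
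\[
\Bigl(2u_{0}^{2}+\frac{4}{3u_{0}}-o(1)\Bigr)\theta^{10/3}.
\]
The coefficient has minimum $2\cdot3^{1/3}$, at $u_{0}=3^{-1/3}$.

To attain it, multiply the held-sign process by $(-1)^{t}$. The result is stationary by symmetry. Then replace the second symbol of each pair $11$ by $0$. Each sign change now produces exactly one pair $00$, so $u=1/(2T)$, and we choose $T$ so that $u\sim(\theta^{2}/3)^{1/3}$.

Only the first symbol of a holding interval can be altered. Thus $R_{k}=4(-1)^{k}(1-|k|/T)_{+}+O(1/T)$ for $|k|\le2T$. For $|k|>2T$, the symbols $X_{0}$ and $X_{k}$ are independent given the time shift, and each has conditional mean zero unless it starts an interval. So $R_{k}$ is then $O(1/T)$ if $T$ divides $k$, and $O(1/T^{2})$ otherwise. These lags contribute $O(n/T^{3})=O(1)$. Hence $B_{n}\le16/(3u)+O(1)$, as required.
\end{proof}

\subsection{FSC Example: Infinitely Many Exponents}

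In the last example, rare pairs $00$ disturb a tone of period two, at the price of a small bias. This mechanism can be nested: each tone is disturbed by a rarer word, which creates a weaker tone of its own.

\begin{thm}\label{thm:family}
Let $w_{0}=0$, and for $j\ge1$ let $w_{j}$ consist of $2^{j-1}$ zeros followed by $2^{j-1}$ ones. If the input of the BSC$(\frac{1}{2}-\theta)$ must be a concatenation of $w_{0},\ldots,w_{J}$, where $J\ge1$, then
\[
2\theta^{2}-C(\theta)\asymp\theta^{\,4-6/(2\cdot4^{J}+1)}.
\]
\end{thm}
\begin{proof}
Let $G$ consist of cycles $0,\ldots,J$ that spell the words and share only their initial state. A flow gives weight $p_{j}$ to each edge of cycle $j$, where $\sum_{j}2^{j}p_{j}=1$. The labels are $\pm2$ and $\mb=2p_{0}$. By Theorem \ref{thm:main}, we must show that the minimum over flows of
\[
\beta(p)=1+\Gamma_{\theta}(p)+p_{0}^{2}/\theta^{2}
\]
has order $\beta_{*}=\theta^{-6/(2\cdot4^{J}+1)}$. For $\beta\ge1$, put $\tau_{0}=\theta\sqrt{\beta}$ and $\tau_{j}=(\beta\tau_{j-1})^{1/4}$. Then $\tau_{j}\ge\theta$ for all $j$, and
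\begin{equation}\label{eq:tau}
\tau_{J}^{4^{J}}=\theta\,\beta^{(2\cdot4^{J}+1)/6}.
\end{equation}
Let $H_{j}$ be the union of cycles $j,\ldots,J$. Its cyclic classes are the positions modulo $2^{j}$. For $i>j$, the edges of cycle $i$ that start in a given class of $H_{j}$ carry equally many zeros and ones.

\emph{Lower bound.} Let $\beta=\beta(p)$ and $t_{j}=p_{0}+\cdots+p_{j}$. For $j\ge1$, let $A$ be the class of positions $-1$ modulo $2^{j}$ in $H_{j}$. Then $|x_{U^{A}}|=2p_{j}+O(p_{0})$ and $q_{U^{A}}\lesssim t_{j-1}$. It follows that $t_{j}^{4}\lesssim\beta(t_{j-1}+\theta^{2})$. Since $t_{0}\le\tau_{0}$, induction gives $t_{j}\lesssim\tau_{j}$. But $t_{J}\ge2^{-J}$, so (\ref{eq:tau}) gives $\beta\gtrsim\beta_{*}$.

\emph{Upper bound.} Take $\beta=\beta_{*}$, so that $\tau_{J}=1$ and $\tau_{j-1}=o(\tau_{j})$. Set $p_{j}=\tau_{j}$ for $j<J$ and choose $p_{J}\asymp1$ to normalize. Then $p_{0}^{2}/\theta^{2}=\beta_{*}$. Given a cut $U$, let $i$ be the largest index of a cycle with an edge leaving $U$. Then $q_{U}\gtrsim p_{i}$, and there are three cases.
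\begin{enumerate}
\item If $i=J$, then $U$ contributes $O(1)$ to $\Gamma_{\theta}$.
\item If $i<J$ and $U$ contains no state of $H_{i+1}$ at any time, then $|x_{U}|\lesssim a_{U}\lesssim p_{i}$. The contribution is again $O(1)$.
\item Otherwise, since no edge of $H_{i+1}$ leaves $U$, the cut contains states of cycle $J$ and $a_{U}\gtrsim1$. Also, $U_{0}$ meets $H_{i+1}$ in a union of cyclic classes. The labels of the cycles beyond $i+1$ therefore cancel, and $|x_{U}|\lesssim p_{i+1}$. The contribution is $O(p_{i+1}^{4}/p_{i})=O(\beta_{*})$.\qedhere
\end{enumerate}
\end{proof}

\section{Connection to Markov Capacity}\label{sec:markov}

At any fixed noise level, Markov inputs of increasing order approach the capacity of an ISI channel \cite{CS}. In \cite{Pfister}, the leading term is obtained by expanding the order-$\kappa$ Markov capacity and then letting $\kappa\to\infty$. For the second term, these two limits cannot be exchanged.

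\begin{prop}
For the channel of Theorem \ref{thm:isi}, let $C^{(\kappa)}(\theta)$ be the supremum of the information rate over stationary Markov inputs of order $\kappa$. For every fixed $\kappa\ge1$,
\[
C^{(\kappa)}(\theta)\le\tfrac{1}{2}b^{2}\theta^{2}-b^{2}\sqrt{\gamma/4}\;\theta^{3}+o(\theta^{3}).
\]
\end{prop}
\begin{proof}
Constants in this proof may depend on $\kappa$. By subadditivity, the information rate of a stationary input is at most $I_{\theta}(p)-D_{n}/n$. By Lemma \ref{lem:block}, it therefore suffices to bound below the cost of order-$\kappa$ inputs whose cost is $O(\theta^{3})$. As in Theorem \ref{thm:isi}, we have $d_{1}=O(\theta)$ and $\E X_{0}\to0$, and we may assume that $u/\theta\to u_{0}$.

The last $\kappa$ symbols form a Markov chain. Each of its two constant states has probability $\frac{1}{2}+o(1)$, and the other states have total probability $O(\theta)$. Sample this chain every $l=\lceil\theta^{-1/2}\rceil$ steps. The two transition probabilities between the constant states sum to at most $(2+o(1))d_{l}$. A step from a constant state to a non-constant one has probability $O(\theta)$.

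For fixed $A$, over $A/(\theta l)$ steps the sampled chain therefore agrees, with probability $1-o(1)$, with a two-state chain whose second eigenvalue is at least $1-(2+o(1))d_{l}$. Rounding a lag to a multiple of $l$ changes $\E X_{0}X_{k}$ by at most $2ld_{1}=o(1)$. With (\ref{eq:dk}), this gives
\[
R_{k}\ge b^{2}e^{-2u|k|}-o(1)\qquad\text{uniformly for }|k|\le A/\theta.
\]
Letting $A\to\infty$ shows that $\liminf\theta B_{n}\ge b^{4}/(2u_{0})$. The coefficient of $\theta^{3}$ in the cost is thus at least $\gamma u_{0}/2+b^{4}/(8u_{0})\ge b^{2}\sqrt{\gamma/4}$.
\end{proof}

\section{Conclusions}

Beyond the leading term, the high-noise capacity of a trellis channel is set by a competition. The input would like to follow the cycles of greatest signal variance, but it must leave them often enough to broaden their spectral lines. Periodic cuts measure this competition up to constant factors and assign a rational exponent to every channel.

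Three questions are not settled here. We have shown that $(\Cb-C)/\theta^{\alpha}$ converges only for the channels of Theorems \ref{thm:isi} and \ref{thm:rll}. When $\alpha=4$, the method gives no lower bound on $\Cb-C$. Finally, channels whose hidden random state is driven by the input are outside the model.

\appendix

\section{Technical Details}

\subsection{Proof of Lemma \ref{lem:eig}}\label{app:eig}

\begin{proof}
The Dmitriev--Dynkin inequality \cite{DD} (see also \cite{Gorban}) states that every eigenvalue $\mu'$ of an $N\times N$ stochastic matrix, $N\ge2$, satisfies
\[
|\im\mu'|\le(1-\re\mu')\cot(\pi/N).
\]
Let $\mu$ be an eigenvalue of $P$. We may assume that $N\ge2$ and $\eta=1-|\mu|\le\frac{1}{2}$. Put $z=\mu/|\mu|$ and choose an eigenvector $u$ with $u(v_{0})=1=\max_{v}|u(v)|$.

The number $\mu^{k}=(P^{k}u)(v_{0})$ is a convex combination of the entries of $u$. So some state $v_{k}$ has $\re(z^{-k}u(v_{k}))\ge1-k\eta$, which implies that $|u(v_{k})-z^{k}|^{2}\le2k\eta$. Two of the states $v_{0},\ldots,v_{N}$ coincide. Hence $|z^{j}-1|=O(\sqrt{\eta})$ for some $1\le j\le N$, and so $|z^{L}-1|=O(\sqrt{\eta})$.

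It follows that $1-\re\mu^{L}=O(\eta)$. The Dmitriev--Dynkin inequality for $P^{L}$ then gives $|\mu^{L}-1|=O(\eta)$. Finally, $|\mu^{L}-1|=\prod_{\zeta\in\mathcal{Z}}|\mu-\zeta|\gtrsim\dist(\mu,\mathcal{Z})$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:fading}}\label{app:fading}

\begin{proof}
Let $\overline{W}_{e}$ be the averaged channel. It satisfies (\ref{eq:I}), because $I(E;Y)=I(E,S;Y)-I(S;Y|E)$ and Lemma \ref{lem:single} applies to both terms.

Fix a path $e_{1}^{n}$ of any length. The two-copy formula from Lemma \ref{lem:block} gives
\[
D\Bigl(P_{Y_{1}^{n}|e_{1}^{n}}\Big\|\prod_{t}\overline{W}_{e_{t}}\Bigr)\le\ln\E\prod_{t}(1+K_{t})\le\ln\E\exp\sum_{t}K_{t}.
\]
Here $K_{t}$ is formed with reference law $\overline{W}_{e_{t}}$ and depends on $S_{t}$ and an independent copy $S_{t}'$. It has mean zero and size $O(\theta^{2})$. The chain $(S_{t},S_{t}')$ mixes geometrically, so the Doob martingale of $\sum_{t}K_{t}$ has increments $O(\theta^{2})$. By Hoeffding's lemma, the right side is $O(n\theta^{4})$. Writing $h$ for entropy or differential entropy, we conclude that every input satisfies
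\[
I(E_{1}^{n};Y_{1}^{n})=\Bigl[h(Y_{1}^{n})-\sum_{t}\E\,h(\overline{W}_{E_{t}})\Bigr]+O(n\theta^{4}).
\]

The bracket is subadditive over blocks and concave in the input law. For a stationary input, it equals $nI_{\theta}(p)-D_{n}$. The proof of Proposition \ref{prop:var} therefore gives $C=\sup(I_{\theta}(p)-D_{n}/n)+O(\theta^{2}/n+\theta^{4})$.

Now apply Lemma \ref{lem:block} to the process $(E_{t},S_{t})$. By independence and geometric mixing, its label covariances differ from those of the averaged labels by a geometrically decaying sequence. So $\sqrt{B_{n}}$ changes by $O(1)$, which is absorbed by the error terms of that lemma. This proves Proposition \ref{prop:var} for the fading channel. The proof of Theorem \ref{thm:main} then applies with $|\Cb-C|$ in place of $\Cb-C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy.
\newblock {\em Real Algebraic Geometry}.
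\newblock Springer, 1998.

\bibitem{OneBit}
The capacity of a one-bit {MIMO} channel almost never has an exact expression: Non-analyticity in the power.
\newblock Preprint arXiv:2612.27133, 2026.

\bibitem{CS}
J.~Chen and P.~H. Siegel.
\newblock Markov processes asymptotically achieve the capacity of finite-state intersymbol interference channels.
\newblock {\em IEEE Trans.\ Inform.\ Theory}, 54(3):1295--1303, 2008.

\bibitem{DD}
N.~Dmitriev and E.~Dynkin.
\newblock On characteristic roots of stochastic matrices.
\newblock {\em Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.}, 10(2):167--184, 1946.

\bibitem{Gallager}
R.~G. Gallager.
\newblock {\em Information Theory and Reliable Communication}.
\newblock Wiley, 1968.

\bibitem{Gorban}
A.~N. Gorban.
\newblock Extremal property of a simple cycle.
\newblock Preprint arXiv:1301.2379, 2013.

\bibitem{HM06}
G.~Han and B.~Marcus.
\newblock Analyticity of entropy rate of hidden {M}arkov chains.
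\newblock {\em IEEE Trans.\ Inform.\ Theory}, 52(12):5251--5266, 2006.

\bibitem{HM09}
G.~Han and B.~Marcus.
\newblock Asymptotics of input-constrained binary symmetric channel capacity.
\newblock {\em Ann.\ Appl.\ Probab.}, 19(3):1063--1091, 2009.

\bibitem{IS}
Yu.~I. Ingster and I.~A. Suslina.
\newblock {\em Nonparametric Goodness-of-Fit Testing Under Gaussian Models}.
\newblock Springer, 2003.

\bibitem{JS}
P.~Jacquet and W.~Szpankowski.
\newblock Noisy constrained capacity for {BSC} channels.
\newblock {\em IEEE Trans.\ Inform.\ Theory}, 56(11):5412--5423, 2010.

\bibitem{KLO}
T.~Komorowski, C.~Landim, and S.~Olla.
\newblock {\em Fluctuations in Markov Processes}.
\newblock Springer, 2012.

\bibitem{MS}
B.~H. Marcus and P.~H. Siegel.
\newblock On codes with spectral nulls at rational submultiples of the symbol frequency.
\newblock {\em IEEE Trans.\ Inform.\ Theory}, 33(4):557--568, 1987.

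\bibitem{Pfister}
H.~D. Pfister.
\newblock The capacity of finite-state channels in the high-noise regime.
\newblock Preprint arXiv:1001.1214, 2010.

\bibitem{PP}
M.~S. Pinsker and V.~V. Prelov.
\newblock Information rates in stationary {G}aussian channels in weak signal transmission.
\newblock {\em Probl.\ Peredachi Inf.}, 30(4):3--11, 1994.

\bibitem{PV}
V.~V. Prelov and S.~Verd\'u.
\newblock Second-order asymptotics of mutual information.
\newblock {\em IEEE Trans.\ Inform.\ Theory}, 50(8):1567--1580, 2004.

\bibitem{SPS}
J.~B. Soriaga, H.~D. Pfister, and P.~H. Siegel.
\newblock On the low-rate {S}hannon limit for binary intersymbol interference channels.
\newblock {\em IEEE Trans.\ Commun.}, 51(12):1962--1964, 2003.

\bibitem{Verdu}
S.~Verd\'u.
\newblock Spectral efficiency in the wideband regime.
\newblock {\em IEEE Trans.\ Inform.\ Theory}, 48(6):1319--1343, 2002.

\end{thebibliography}

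\end{document}
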